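\documentclass{amsart}
\usepackage{amssymb}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Sym{\operatorname{Sym}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Imbeddings into groups of subexponential growth]{A short proof of
  the imbedding theorem for groups of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Bartholdi and
  Erschler that countable groups of locally subexponential growth are
  subgroups of finitely generated groups of subexponential growth.
\end{abstract}
\maketitle

\section{Introduction}

Any countable group is a subgroup of a finitely generated one, as
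Higman, Neumann and Neumann showed in~\cite{HNN}. One would like the
larger group to retain the good properties of the given one. This can be
arranged for solvability (Neumann--Neumann~\cite{NN}) and for
amenability (Olshanskii--Osin~\cite{OO}). We are concerned here with
growth.

Let $\Gamma$ be generated by a finite set $S$. Write $|g|_S$ for the
length of $g$ as a word in $S\cup S^{-1}$, and put
\[
  h(\Gamma,S)=\limsup_{R\to\infty}\frac1R\log\#\{g\in\Gamma:|g|_S\le R\}.
\]
The group has \emph{subexponential growth} if $h(\Gamma,S)=0$. An
arbitrary group has \emph{locally subexponential growth} if this holds
for each of its finitely generated subgroups.

\subsection{Main result}
We give a new proof of the following theorem.

\begin{maintheorem}[Bartholdi--Erschler~\cite{BE}]\label{thm:main}
  Each countable group $B$ of locally subexponential growth is
  isomorphic to a subgroup of a finitely generated group of
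  subexponential growth.
\end{maintheorem}

As in~\cite{BE}, the larger group can be chosen $2$-generated and with
$B$ inside its derived subgroup; see Remark~\ref{rem:two}. The theorem
is also treated in the survey~\cite[\S7]{Bsurvey}, and it has analogues
for algebras and semigroups~\cite{AAJZ}.

Our proof quotes no result on the growth of a particular group or of
wreath products. Even the subexponential growth of the first Grigorchuk
group~\cite{G} is not assumed: it is a special case of the one counting
argument that we make. We use only two standard facts. First, locally
subexponential growth passes to subgroups, finite direct products,
overgroups of finite index and increasing unions. Second, comparing
balls gives
\begin{equation}\label{eq:compare}
  h(\Gamma,S)\le C\,h(\Gamma',S')
  \quad\text{if $\Gamma\le\Gamma'$ and $|s|_{S'}\le C$ for all $s\in S$.}
\end{equation}
Groups act on the right; we write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

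\section{Sketch of the proof}

The scheme is that of Neumann and Neumann~\cite{NN}, and has two steps.

(i) Enlarge $B$ to a group $D$ in which the elements of $B$ are products
of commutators.

(ii) Let a finitely generated group $G$ act on a set, and store the
elements of $D$ as the values of a single function $f$ with sparse
support. Recover the commutators of $D$ in a finitely generated group
$W$ containing $G$ and $f$.

Bartholdi and Erschler take for $G$ the first Grigorchuk group. To
recover commutators, they construct a ``rectifiable'' support for $f$.
To bound the growth, they approximate $W$ in the Cayley topology by
subgroups of restricted permutational wreath products, for which the
support must also be ``spreading'' and ``locally stabilizing''. The
growth of those wreath products is controlled in turn by the estimate on
inverted orbits from~\cite{BEperm}.

\subsection{The simplifications}
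We keep the two steps and the group $G$, and make three changes.

In step~(i), we first adjoin roots to $B$ by Baumslag's wreath product
device~\cite{Bau}. This turns the abelianisation into a rational vector
space, which we cancel in auxiliary coordinates. The idea of such a
cancellation comes from~\cite[\S3]{BE}; after adjoining roots it needs
no coset sections and no separate treatment of torsion.

Next, as in~\cite{NN,OO}, commutators with one fixed element $\tau\in D$
suffice. We add to the generators of $W$ a function with value $\tau$ at
one point and $1$ elsewhere. Commutators with it are supported at that
point, so no rectifiability is needed.

The main change is Proposition~\ref{prop:growth}. If a group $L$ of
subexponential growth commutes with the Grigorchuk generators $b,c,d$
and is supported deep enough in the binary tree, then
$h(\langle G,L\rangle)$ is small, \emph{uniformly over all such actions
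of $L$}. The whole infinite tail of $f$ can therefore be treated as one
generator of $L$. This replaces the inverted orbits, the geometry of the
Schreier graph and the passage to a limit. The proof is Grigorchuk's
contraction argument~\cite{G}, with weights on the generators as
introduced by Bartholdi~\cite{B98}. Contraction was applied directly to
wreath products in~\cite{BEgiven}, and modifications of $G$ at sparse
levels of the tree appear in the work of Kassabov and Pak~\cite{KP}.

\section{Imbedding in the derived subgroup}

For $\tau\in D$, let $[D,\tau]$ be the subgroup generated by all
$[y,\tau]$ with $y\in D$. It is normal in $D$, because
$[x,\tau]^y=[xy,\tau][y,\tau]^{-1}$.

\begin{proposition}\label{prop:D}
  Let $B$ be countable and of locally subexponential growth. There are a
  countable group $D$ of locally subexponential growth and an element
  $\tau\in D$ such that $B$ imbeds in $[D,\tau]$.
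\end{proposition}

\begin{lemma}\label{lem:roots}
  The group $B$ imbeds in a countable group $E$ of locally
  subexponential growth such that $E/[E,E]$ is torsion-free and every
  element of $E$ has roots of all orders.
\end{lemma}
\begin{proof}
  Put $B_1=B$ and $B_n=(B_{n-1})^n\rtimes\langle\sigma_n\rangle$, where
  $\sigma_n$ has order $n$ and permutes the factors cyclically. Identify
  $x\in B_{n-1}$ with $(x,\dots,x)\in B_n$. The union $E$ of the $B_n$
  is countable and of locally subexponential growth. For $x\in B_{n-1}$
  we have in $B_n$
  \[
    x=\bigl((x,1,\dots,1)\sigma_n\bigr)^n
    \qquad\text{and}\qquad
    x\equiv(x^n,1,\dots,1)\pmod{[B_n,B_n]}.
  \]
  Given $x\in E$ and $k\ge1$, take for $n$ a large multiple of $k$. The
  first formula provides a $k$th root of $x$. If $x^k\in[E,E]$, then
  $x^n\in[B_{n-1},B_{n-1}]$ for such $n$, and the second formula gives
  $x\in[E,E]$.
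\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
  Let $E$ be as in the lemma, and write $\bar x$ for the image of
  $x\in E$ in $A=E/[E,E]$. The group $D$ is the increasing union
  \[
    D=\bigcup_{n\ge1}E^{\{0,\dots,n\}}\rtimes\Sym\{0,\dots,n\},
  \]
  where sequences are extended by $1$'s. It is countable and of locally
  subexponential growth. Let $\tau$ be the transposition $(0\;1)$.

  Modulo $[D,\tau]$ the element $\tau$ is central, hence so is every
  transposition. The coordinate imbeddings $E\to D$ are conjugate by
  transpositions, so they all induce the same homomorphism
  $E\to D/[D,\tau]$. Its image is abelian, since distinct coordinates
  commute. Consequently $[D,\tau]$ contains every finitely supported
  sequence $(x_0,x_1,\dots)$ with $\sum\bar x_i=0$ in $A$.

  Now $A$ is divisible and torsion-free, so it is a $\Q$-vector space.
  Choose a finite or infinite sequence $e_1,e_2,\dots$ in $E$ whose
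  images form a basis, and write $\bar x=\sum_i\lambda_i(x)\bar e_i$.
  For each $i$ there is a homomorphism $\theta_i\colon\Q\to E$ with
  $\theta_i(1)=e_i$: set $\theta_i(1/k!)$ equal to a $k$th root of
  $\theta_i(1/(k-1)!)$, for $k=2,3,\dots$ in turn. The image of
  $\theta_i(r)$ in $A$ is $r\bar e_i$. Therefore
  \[
    x\longmapsto\bigl(x,\ \theta_1(-\lambda_1(x)),\
    \theta_2(-\lambda_2(x)),\ \dots\bigr),
  \]
  completed by $1$'s if the basis is finite, is an injective
  homomorphism from $E$ into $[D,\tau]$.
\end{proof}

\section{Growth of extensions of the Grigorchuk group}

\subsection{The group and an orbit}
Let $\Omega$ be the set of infinite sequences over $\{0,1\}$, and let
$\xi=111\cdots$. For permutations $g_0,g_1$ of $\Omega$, we denote by
$(g_0,g_1)$ the permutation $i\omega\mapsto i(\omega g_i)$. Let $a$ change
the first letter, so that $a(g_0,g_1)a=(g_1,g_0)$. The first Grigorchuk
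group is $G=\langle a,b,c,d\rangle$, with
\[
  b=(a,c),\qquad c=(a,d),\qquad d=(1,b).
\]
The elements $b,c,d$ fix $\xi$. On each set $1^n0\Omega$, two of them
change the letter following $1^n0$ and the third acts trivially. Thus
$V=\{1,b,c,d\}$ is a Klein four-group, and each of the disjoint sets
\[
  X_n=\{1^n00\xi,\ 1^n01\xi\},\qquad n\ge0,
\]
is a $V$-orbit. For $v\in V$ we write $v=(\alpha(v),v')$, with
$\alpha(v)\in\{1,a\}$ and $v'\in V$. The map $v\mapsto v'$ is a bijection
of $V$.

\begin{lemma}\label{lem:orbit}
  Every $X_n$ is contained in the orbit $\xi G$.
\end{lemma}
\begin{proof}
  The second entries of $aba,d,b,c$ are $a,b,c,d$. So for each $g\in G$
  there is an element $(g_0,g)$ in $G$, and it maps $\xi$ to $1(\xi g)$.
  Starting from $0\xi=\xi a$, we get $1^n0\xi\in\xi G$ by induction. This
  point lies in the $V$-orbit $X_n$.
\end{proof}

\subsection{A uniform estimate}
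Let $D$ be a non-empty set, and let $G$ act on $Y=\Omega\times D$ through
the first coordinate. For a finite binary word $s$ and
$\eta=(\omega,y)\in Y$ put $s\eta=(s\omega,y)$. The notation $(g_0,g_1)$
then makes sense for permutations of $Y$.

\begin{proposition}\label{prop:growth}
  Let $L$ be a group of subexponential growth with finite generating set
  $T$, and let $\epsilon>0$. There is $N=N(L,T,\epsilon)$ such that the
  following holds for all $n\ge N$. For every action of $L$ on $Y$,
  faithful or not, that commutes with $V$ and fixes all points outside
  $1^nY$, the permutation group $\Gamma$ generated by $G$ and $L$
  satisfies
  \[
    h\bigl(\Gamma,\{a,b,c,d\}\cup T\bigr)\le\epsilon.
  \]
\end{proposition}

We work with formal strings whose letters are $a$ and the elements
$v\ell$ of $V\times L$; the latter are called \emph{syllables}. Put
\[
  \|1\|=0,\qquad\|d\|=1,\qquad\|c\|=2,\qquad\|b\|=3,
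\]
and note that $\|v_1v_2\|\le\|v_1\|+\|v_2\|$ on $V$. For a string $w$,
let $p(w)$ be its total \emph{weight}, where $a$ weighs $3$ and $v\ell$
weighs $\|v\|$. Let $q(w)$ be the sum of $|\ell|_T$ over its syllables.
By multiplying adjacent syllables and inserting trivial ones, we can
bring any string to the \emph{alternating} form
\[
  w=(v_1\ell_1)\,a\,(v_2\ell_2)\,a\cdots a\,(v_m\ell_m),\qquad m\ge1,
\]
without increasing $p$ or $q$. In this form
\begin{equation}\label{eq:weight}
  p(w)+3=\sum_{j=1}^m(3+\|v_j\|)\ge3m.
\end{equation}

We split an alternating string $w$ into two strings $w_0,w_1$ by reading
its syllables in order. For odd $j$, append $\alpha(v_j)$ to $w_0$ and
$v_j'\ell_j$ to $w_1$. For even $j$, exchange the roles of $w_0$ and
$w_1$. Here nothing is appended for $\alpha(v_j)=1$. Finally, bring
$w_0$ and $w_1$ to alternating form. Iterating, we obtain strings $w_s$
for all finite binary words $s$, with $w_{si}=(w_s)_i$.

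\begin{lemma}\label{lem:contract}
  Let $w$ be alternating, with $p(w)\le3R$ and $q(w)\le R$. Then the
  strings $w_s$, $s\in\{0,1\}^n$, have altogether at most
  $(5/6)^nR+2^{n+1}$ syllables, and $\sum_sq(w_s)\le R$.
\end{lemma}
\begin{proof}
  Splitting does not increase the total of $q$. According as $v_j$ is
  $b,c,d$ or $1$, the $j$th syllable contributes weight $5,4,3$ or $0$
  to the two new strings, whereas $3+\|v_j\|$ is $6,5,4$ or $3$. So
  \eqref{eq:weight} gives, for every alternating string,
  \[
    p(w_0)+p(w_1)\le\tfrac56\bigl(p(w)+3\bigr).
  \]
  By induction on $n$ we get $\sum_sp(w_s)\le(5/6)^np(w)+3\cdot2^n$. It
  remains to apply~\eqref{eq:weight} to each $w_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
  Let $\rho_0$ be the given action of $L$. As it is supported in $1^nY$,
  there are actions $\rho_1,\dots,\rho_n$ of $L$ on $Y$ with
  $\rho_k(\ell)=(1,\rho_{k+1}(\ell))$ for $k<n$. If $\rho_k(\ell)$
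  commutes with $v$, then $\rho_{k+1}(\ell)$ commutes with $v'$; hence
  all the $\rho_k$ commute with $V$. Letting $L$ act through $\rho_k$,
  we evaluate each string $w$ to a permutation $\pi_k(w)$ of $Y$, and
  this value is unchanged by passing to alternating form. If $w$ is
  alternating with $m$ syllables, the definition of splitting gives
  \[
    \pi_k(w)=\bigl(\pi_{k+1}(w_0),\pi_{k+1}(w_1)\bigr)\,a^{m-1}
    \qquad(k<n).
  \]
  It follows that $\pi_0(w)$ has the form
  $s\eta\mapsto(s\beta)(\eta\,\pi_n(w_s))$ for some permutation $\beta$
  of $\{0,1\}^n$. In particular it is determined by $\beta$ and the
  strings $w_s$, $s\in\{0,1\}^n$.

  An element of $\Gamma$ of length at most $R$ is $\pi_0(w)$ for some
  $w$ as in Lemma~\ref{lem:contract}. Put
  $K=\lfloor(5/6)^nR\rfloor+2^{n+1}$. To specify the strings $w_s$, it is
  enough to give the number of syllables in each, and the list of all
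  their syllables in order, padded to length $K$ by trivial ones. There
  are at most $K^{2^n}$ choices for the numbers. The list
  $(v_1\ell_1,\dots,v_K\ell_K)$ satisfies $\sum_j|\ell_j|_T\le R$, so for
  any $\delta>0$ the number of lists is at most
  \[
    \sum_{(V\times L)^K}e^{\delta(R-\sum_j|\ell_j|_T)}=e^{\delta R}Z^K,
    \qquad\text{where }Z=4\sum_{\ell\in L}e^{-\delta|\ell|_T}.
  \]
  The series $Z$ converges because $L$ has subexponential growth. The
  ball of radius $R$ in $\Gamma$ thus has at most
  $(2^n)!\,K^{2^n}e^{\delta R}Z^K$ elements. Letting $R\to\infty$,
  \[
    h\bigl(\Gamma,\{a,b,c,d\}\cup T\bigr)\le\delta+(5/6)^n\log Z.
  \]
  Take $\delta=\epsilon/2$. Then $Z$ depends only on $L,T,\epsilon$, and
  any $N$ with $(5/6)^N\log Z\le\epsilon/2$ will do.
\end{proof}

\section{The construction of $W$}

Let $D$ and $\tau$ be given by Proposition~\ref{prop:D}, and enumerate
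$D=\{y_1,y_2,\dots\}$. The group of all functions
$\phi\colon\Omega\to D$ acts faithfully on $Y=\Omega\times D$ by
$(\omega,y)\mapsto(\omega,y\,\phi(\omega))$. For $g\in G$, the conjugate
$\phi^g$ is the function with $\phi^g(\omega g)=\phi(\omega)$. For
$y\in D$, let $\iota(y)$ be the function equal to $y$ at $\xi$ and to $1$
elsewhere; $\iota$ is an injective homomorphism.

Given integers $0<n(1)<n(2)<\cdots$, let $f\colon\Omega\to D$ be equal to
$y_i$ on $X_{n(i)}$ for each $i$, and to $1$ elsewhere. We set
\[
  S=\{a,b,c,d,\iota(\tau),f\},\qquad W=\langle S\rangle\le\Sym(Y).
\]

\begin{lemma}\label{lem:contains}
  For every choice of $(n(i))$, the group $[W,W]$ contains
  $\iota([D,\tau])$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:orbit}, some $g\in G$ maps a point of $X_{n(i)}$ to
  $\xi$. Then $f^g(\xi)=y_i$, so
  $[f^g,\iota(\tau)]=\iota([y_i,\tau])$. These elements generate
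  $\iota([D,\tau])$.
\end{proof}

\begin{lemma}\label{lem:subexp}
  For a suitable choice of $(n(i))$, the group $W$ has subexponential
  growth.
\end{lemma}
\begin{proof}
  For $i\ge1$ consider, with $z$ of infinite order,
  \[
    L_i=\langle\tau,y_1,\dots,y_{i-1}\rangle\times\langle z\rangle,
    \qquad T_i=\{\tau,y_1,\dots,y_{i-1},z\}.
  \]
  The group $L_i$ has subexponential growth. Suppose that the $n(j)$
  with $j<i$ have been chosen. Let $f_{<i}$ be the function equal to
  $y_j$ on $X_{n(j)}$ for $j<i$, and to $1$ elsewhere. By
  Lemma~\ref{lem:orbit} it is a product of $G$-conjugates of the
  $\iota(y_j)$, $j<i$. So it can be written as a word in
  $a,b,c,d,\iota(y_1),\dots,\iota(y_{i-1})$, of length less than some
  integer $C_i\ge1$. Choose $n(i)$ larger than all previous terms and
  than $N(L_i,T_i,1/(iC_i))$.

  This defines $f$ and $W$. Fix $i$, and write $f=f_{<i}f_{\ge i}$. Let
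  $L_i$ act on $Y$, its first factor through $\iota$ and the element $z$
  as $f_{\ge i}$. The actions of the two factors commute, since
  $f_{\ge i}(\xi)=1$. They commute with $V$, which fixes $\xi$ and
  preserves each $X_n$, and they are supported in $1^{n(i)}Y$.
  Proposition~\ref{prop:growth} therefore applies to the permutation
  group $\Gamma_i$ generated by $S_i=\{a,b,c,d\}\cup T_i$. Every element
  of $S$ lies in $\Gamma_i$ and has $S_i$-length at most $C_i$, so
  \eqref{eq:compare} gives
  \[
    h(W,S)\le C_i\,h(\Gamma_i,S_i)\le1/i.
  \]
  As $i$ is arbitrary, $h(W,S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Choose $W$ as in Lemma~\ref{lem:subexp}. Proposition~\ref{prop:D} and
  Lemma~\ref{lem:contains} give imbeddings
  $B\hookrightarrow[D,\tau]\hookrightarrow[W,W]$.
\end{proof}

\begin{remark}\label{rem:two}
  The reduction to two generators is the usual one,
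  see~\cite{NN} and~\cite[\S6]{BE}; we recall it for completeness. Write
  $S=\{s_1,\dots,s_6\}$, and let $t$ generate $C=\Z/2^7\Z$. Define
  $\phi\colon C\to W$ by $\phi(2^i)=s_i$ for $1\le i\le6$, with value
  $1$ elsewhere. The subgroup $W_2=\langle\phi,t\rangle$ of
  $W^C\rtimes C$ has subexponential growth. Let $\phi_i\in W_2$ be the
  translate of $\phi$ by $-2^i$, so that $\phi_i(0)=s_i$. The differences
  $2^j-2^i$ with $i\ne j$ are distinct in $C$, so at each non-zero point
  at most one $\phi_i$ is non-trivial. Express $w\in[W,W]$ as a word with
  exponent sum zero in each $s_i$, and substitute $\phi_i$ for $s_i$. The
  result lies in $[W_2,W_2]$, and is the function equal to $w$ at $0$ and
  to $1$ elsewhere. Hence $[W,W]$, and with it $B$, imbeds in
  $[W_2,W_2]$.
\end{remark}

\end{document}
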